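\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sos}{\textsc{SoS}}
\newcommand{\PC}{\textsc{PC}}
\newcommand{\Nsatz}{\textsc{Nsatz}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Polynomial Calculus Criterion\\ for Sum-of-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Sum-of-Squares (\sos) proof of low degree may need coefficients that are too
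large to be written down in polynomial time [O'Donnell (2017)]. Over a finite
domain, and up to an additive error, this does not happen if a truncated
Gr\"obner basis of the vanishing ideal has short derivations in Polynomial
Calculus (\PC). This is the \PC\ criterion [Bortolotti, Mastrolilli and Vargas
(2025)]. Its proof passes through spectral bounds on moment matrices, an
intermediate criterion, and a theory of approximation between polynomial systems.

We give a direct proof that uses none of these. We write the target polynomial as
a small sum of squares plus a remainder $q$ that vanishes on the solutions, prove
$-q^2\ge 0$ along a \PC\ derivation, and complete the square once. The coefficient
estimates rest on Cramer's rule. The approximate simulation of \PC\ by \sos\ is
obtained on the way.

\medskip
\noindent{\small\textbf{\textit{Keywords---}} Sum of squares, Polynomial calculus,
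Bit complexity, Degree automatability, Proof complexity.}
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The Sum-of-Squares (\sos) hierarchy~\cite{Lasserre,Parrilo} turns the search for a
degree-$d$ certificate of nonnegativity into a semidefinite program of dimension
$n^{O(d)}$. To solve this program in polynomial time by the ellipsoid method, one
also needs a bound on the magnitude of some solution. O'Donnell~\cite{ODonnell}
showed that a suitable bound need not exist, and asked for conditions that provide
one. The \PC\ criterion of Bortolotti, Mastrolilli and Vargas~\cite{BMV} is such a
condition. In this paper we give it a short and self-contained proof.

\paragraph{Polynomial optimization.}
Let $\cP=\{p_1=0,\dots,p_m=0\}$ be a system of equations in $x_1,\dots,x_n$, and
let $S\subseteq\R^n$ be its \emph{variety}, that is, its set of solutions. Lower
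bounds for a polynomial on $S$ are certified as follows.

\begin{definition}[\sos\ Proof System]
An \emph{\sos\ proof} of ``$r\ge0$'' from $\cP$ is an identity
\begin{equation}\label{eq:sos}
  r=\sum_i s_i^2+\sum_{j=1}^m h_jp_j,\qquad s_i,h_j\in\R[x_1,\dots,x_n].
\end{equation}
It has \emph{degree} at most $e$ if all the terms $s_i^2$ and $h_jp_j$ do. A proof
of ``$-1\ge0$'' is a \emph{refutation}.
\end{definition}

As in~\cite{BMV}, we assume that $\cP$ and $r$ have bit complexity polynomial in
$n$. The goal is the following property of $\cP$.
\begin{itemize}
\item[(P)] Whenever ``$r\ge0$'' has an \sos\ proof of degree $2d$, and
$0<\eps\le1$, the inequality ``$r+\eps\ge0$'' has an \sos\ proof of degree $O(d)$
with coefficients of absolute value at most $2^{\poly(n^d,\lg\frac1\eps)}$.
\end{itemize}

\paragraph{\Nsatz\ criterion.}
Raghavendra and Weitz~\cite{RW} gave the first general sufficient condition. It
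asks that the nonzero eigenvalues of the moment matrix of $S$ be not too small,
and that every low-degree polynomial vanishing on $S$ have a low-degree
Nullstellensatz (\Nsatz) proof $\sum_j h_jp_j$. The \PC\ criterion replaces
\Nsatz\ by the stronger Polynomial Calculus~\cite{CEI}, and it also covers
refutations.

\subsection*{Related literature}

The closest work is~\cite{BMV}, which contains the only earlier proof of the \PC\
criterion that we know of. The criterion is applied to constraint satisfaction
problems there and in~\cite{BM}. Mastrolilli~\cite{Mastrolilli} recently proved a
related criterion for Boolean systems with inequalities. It has a different
hypothesis, namely exact \sos\ proofs of both signs of each Gr\"obner basis
element. Its proof uses the spectral method of~\cite{RW} and a quantitative
analysis of polynomial division. Hakoniemi~\cite{Hakoniemi} showed that low degree
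does not imply small bit complexity, even for Boolean \PC\ and \sos\ refutations.

Several of our ingredients come from earlier work. The splitting of $r$ into small
squares and a remainder in the vanishing ideal is due to Raghavendra and
Weitz~\cite{RW}. Cramer's rule is used to bound the multipliers $h_j$ by Gribling,
Polak and Slot~\cite{GPS}. The idea of proving $-f^2\ge0$ for each line $f$ of a
\PC\ derivation is due to Berkholz~\cite{Berkholz}, who treated Boolean variables.
It was extended to $\pm1$ variables in~\cite{Sokolov}, to the radical rule
in~\cite{PTT}, and to finite domains in~\cite{BMV}. Our multiplication step
generalizes Berkholz's, and a similar step, without size bounds, occurs in the
normal form theorem of~\cite{BMPV}. Finally, \cite{BMV} already bounds a variable
by means of a nonnegative univariate polynomial (Lemma~4.3 there) and completes
squares (Proposition~3.12 there).

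\subsection{Our contributions}

Our contribution is a new proof. The two theorems below are those of~\cite{BMV},
with the dependence on $\eps$ made explicit.

\subsubsection*{\PC\ criterion}

A system $\cP$ is \emph{over a finite domain} of $k$ rational values
$\rho_1,\dots,\rho_k$ if it contains the equation $D(x_j)=0$ for every variable
$x_j$, where
\[
  D(x)=(x-\rho_1)\cdots(x-\rho_k).
\]
As in~\cite{BMV}, $k$ is a constant, and the values $\rho_i$ may repeat.

A \emph{\PC\ derivation} from $\cP$ is a sequence of polynomials $f_1,\dots,f_L$,
called \emph{lines}. Each line is an axiom $p_j$, a real linear combination of two
earlier lines, or the product of an earlier line and a variable. The
\emph{degree} of the derivation is the largest degree of a line. Its \emph{size}
is the total length of the lines, with their coefficients written as fractions in
binary. We write $\I(S)$ for the ideal of real polynomials that vanish on $S$.

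\begin{theorem}[\PC\ criterion; {\cite[Theorems 1.6 and 4.9]{BMV}}]\label{th:main}
Let $\cP$ be a system over a finite domain, with variety $S$, and let $\cG_{2d}$
be a $2d$-truncated Gr\"obner basis of $\I(S)$ in the graded lexicographic order.
Suppose that each $g\in\cG_{2d}$ has a \PC\ derivation from $\cP$ of degree $O(d)$
and size $\poly(n^d)$.

If ``$r\ge0$'' has an \sos\ proof from $\cP$ of degree $2d$, then for every
$\eps>0$ the inequality ``$r+\eps\ge0$'' has an \sos\ proof from $\cP$ of degree
$O(d)$ with coefficients of absolute value at most
$2^{\poly(n^d)}(\eps+\frac1\eps)$. In particular, \textup{(P)} holds.
\end{theorem}

The statement in~\cite{BMV} also assumes that the coefficients of $\cG_{2d}$ are
at most $2^{\poly(n^d)}$. This is automatic, because each $g$ is a line of a short
derivation.

\subsubsection*{Approximate simulation of \PC\ by \sos}

Let $\beta$ be the total bit size of $\rho_1,\dots,\rho_k$.

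\begin{theorem}[{\cite[Theorem 1.10]{BMV}}]\label{th:sim}
Let $\cP$ be a system over a finite domain of $k$ values. If $q$ has a \PC\
derivation from $\cP$ of degree $\Delta$ and size $T$, then for every $\eps>0$
both ``$q+\eps\ge0$'' and ``$-q+\eps\ge0$'' have \sos\ proofs from $\cP$ of degree
at most $2(\Delta+k-1)$ with coefficients of absolute value at most
$2^{\poly(T,\beta)}(\eps+\frac1\eps)$.
\end{theorem}

\subsubsection*{Outline of the proof}

The certificate in Theorem~\ref{th:main} is the identity
\[
  r+\eps=\sum_i\tilde s_i^{\,2}+\frac{(q+2\eps)^2}{4\eps}+\frac{1}{4\eps}\,(-q^2),
  \qquad\text{where } q=r-\sum_i\tilde s_i^{\,2}.
\]
Here $\tilde s_i$ is a small polynomial that agrees on $S$ with the polynomial
$s_i$ of the given proof. Thus $q$ vanishes on $S$, and by hypothesis it is a
linear combination of the lines of a short \PC\ derivation. Following that
derivation gives a small \sos\ proof of ``$-q^2\ge0$''. Two changes account for the
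simplification.

\begin{enumerate}
\item \textbf{The error is introduced once, at the end.}
In~\cite{BMV} one first proves ``$\pm g+\eps\ge0$'' for each basis element $g$.
These approximate inequalities must then be multiplied by polynomials and added.
This takes Archimedean bounds for arbitrary polynomials, a product lemma, and
transitivity and inheritance results for an approximation relation
\cite[Section~3.3]{BMV}, all feeding into the $\sos_\eps$ criterion. In contrast,
the exact statements ``$-f^2\ge0$'' are preserved by both rules of \PC. We
therefore do the multiplications and additions inside the simulation, and that
whole layer is no longer needed.

\item \textbf{One linear algebra lemma gives the coefficient bounds.}
Lemma~\ref{lem:cramer} replaces three separate tools of~\cite{BMV}: the spectral
analysis of the moment matrix, the bit complexity of polynomial division, and the
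effective univariate decomposition theorem of~\cite{MSS}.
\end{enumerate}

\subsection{Structure of the article}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:proof} contains all the
proofs, and uses no result from the papers above. Section~\ref{sec:concl}
concludes.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and $d\ge1$. There are $N=\binom{n+2d}{2d}=\poly(n^d)$ monomials
of degree at most $2d$. Since $D$ is part of $\cP$, the rational root theorem gives
$\beta\le\poly(n)$. A \PC\ derivation of size $T$ has at most $T$ lines and at most
$T$ nonzero coefficients, whose numerators and denominators are at most $2^T$ in
absolute value.

\subsection*{The cost of a proof}

Let $\norm f$ be the sum of the absolute values of the coefficients of $f$, so
that $\norm{fg}\le\norm f\norm g$.

\begin{definition}[Cost]
The \emph{cost} of the \sos\ proof~\eqref{eq:sos} is
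$\sum_i\norm{s_i}^2+\sum_j\norm{h_j}$.
\end{definition}

The cost of a sum of proofs is at most the sum of their costs. Multiplying a proof
by a scalar $a\ge0$ multiplies its cost by $a$, and multiplying it by a square
$f^2$ multiplies its cost by at most $\norm f^2$. In a proof of cost $C$, every
coefficient is at most $\max\{1,C\}$ in absolute value. So it suffices to bound
costs.

\subsection*{Ideals and Gr\"obner bases}

A finite set $\cG\subseteq\I(S)$ is a \emph{Gr\"obner basis} if the leading
monomial of each nonzero $q\in\I(S)$ is divisible by that of some $g\in\cG$
(see~\cite{CLO}). The truncations $\cG_{2d}$ and $\I_{2d}(S)$ consist of the
elements of $\cG$ and $\I(S)$ of degree at most $2d$. For the graded lexicographic
order,
\begin{equation}\label{eq:span}
  \I_{2d}(S)=\operatorname{span}_{\R}\{x^\alpha g:\ g\in\cG_{2d},\
  \deg(x^\alpha g)\le2d\}.
\end{equation}
Indeed, the leading term of a nonzero $q\in\I_{2d}(S)$ is cancelled by a scalar
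multiple of some $x^\alpha g$. This product has the same degree as $q$, because
the order is graded. Induction on the leading monomial gives~\eqref{eq:span}.

\section{\sos\ and \PC\ over finite domains}\label{sec:proof}

\subsection{Small solutions and bounded variables}

We start with a standard consequence of Cramer's rule. Note that the bound depends
on the rank of the matrix, and not on its number of rows or columns.

\begin{lemma}\label{lem:cramer}
Let $A$ be a rational matrix of rank $\ell$ whose entries have numerators and
denominators at most $2^T$ in absolute value, and let $b$ be a real vector. If
$Ay=b$ has a real solution, then it has one with
$\norm y_1\le2^{\poly(\ell,T)}\norm b_\infty$.
\end{lemma}

\begin{proof}
If $\ell=0$, take $y=0$. Otherwise let $B$ be a nonsingular $\ell\times\ell$
submatrix. The columns of $A$ that meet $B$ span the column space, so some solution
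$y$ is supported on them. On these coordinates $y$ equals $B^{-1}b'$, where $b'$ is
a subvector of $b$. Multiplying $\det B$ by the denominators of all entries of $B$
gives a nonzero integer, so $|\det B|\ge2^{-\ell^2T}$. The cofactors of $B$ are at
most $\ell!\,2^{\ell T}$ in absolute value. Hence
$\norm y_1\le\ell^2\,\ell!\,2^{(\ell^2+\ell)T}\norm b_\infty$.
\end{proof}

Next we certify that the variables are bounded. Set
$R=4\max\{1,\rho_1^2,\dots,\rho_k^2\}$.

\begin{lemma}\label{lem:bounded}
The inequality ``$R-x^2\ge0$'' has an \sos\ proof from $D(x)=0$ of degree $2k$ and
cost at most $2^{\poly(\beta)}$.
\end{lemma}

\begin{proof}
If $x^2\ge R$, then $|x-\rho_i|\ge|x|/2\ge1$ for all $i$, and so $4D(x)^2\ge x^2$.
Therefore $w=R-x^2+4D^2$ is nonnegative on $\R$. Factoring over $\mathbb C$ gives
$w=u^2+v^2$ with real polynomials $u,v$ of degree at most $k$. The required proof
is
\[
  R-x^2=u^2+v^2+(-4D)\,D .
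\]
At the points $0,1,\dots,k$ we have $|u|,|v|\le\sqrt w\le2^{\poly(\beta)}$. These
values determine $u$ and $v$ through a Vandermonde system, so
Lemma~\ref{lem:cramer} gives $\norm u,\norm v\le2^{\poly(\beta)}$. Also
$\norm D\le\prod_i(1+|\rho_i|)\le2^{\poly(\beta)}$.
\end{proof}

\subsection{Simulating \PC\ by \sos}

We state the simulation for the whole real span of a derivation, since this is the
form that the criterion needs.

\begin{lemma}\label{lem:sim}
Let $f_1,\dots,f_L$ be a \PC\ derivation from $\cP$ of degree $\Delta$ and size
$T$, and let $q$ be a real linear combination of its lines. Then ``$-q^2\ge0$'' has
an \sos\ proof from $\cP$ of degree at most $2(\Delta+k-1)$ and cost at most
$2^{\poly(T,\beta)}\norm q^2$.
\end{lemma}

\begin{proof}
Choose $K=2^{\poly(T,\beta)}$ that is at least $3$, $L$, $R$, every $\norm{f_i}$,
and the cost in Lemma~\ref{lem:bounded}. Apply Lemma~\ref{lem:cramer} to the
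coefficient vectors of $f_1,\dots,f_t$, for each $t\le L$. Enlarging $K$, we may
assume that every $f$ in their span can be written as
\[
  f=\sum_{i\le t}\lambda_if_i\qquad\text{with}\qquad
  \sum_{i\le t}|\lambda_i|\le K\norm f .
\]
We show by induction on $t$ that each of $-f_1^2,\dots,-f_t^2$ has a proof of the
stated degree and of cost at most $C_t=K^{6t+2}$. For $t=0$ there is nothing to
prove. Assume the claim for $t$.

For $f$ as above, we have Lagrange's identity
\[
  -f^2=\sum_{i<i'\le t}(\lambda_if_i-\lambda_{i'}f_{i'})^2
       +t\sum_{i\le t}\lambda_i^2\,(-f_i^2).
\]
The first sum consists of squares of degree at most $2\Delta$, and costs at most
$2tK^2\sum_i\lambda_i^2$. In the second sum we substitute the proofs of $-f_i^2$.
Since $K^2\le C_t$, this proves ``$-f^2\ge0$'' at cost at most
\begin{equation}\label{eq:cost}
  3tC_t\sum_{i\le t}\lambda_i^2\le K^4C_t\norm f^2 .
\end{equation}
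If $t<L$, there are three possibilities for the next line $f_{t+1}$.

\smallskip
\noindent\textbf{Case 1:} $f_{t+1}$ is an axiom. Then
$-f_{t+1}^2=(-f_{t+1})f_{t+1}$ is a proof of degree at most $2\Delta$ and cost at
most $K$.

\smallskip
\noindent\textbf{Case 2:} $f_{t+1}$ is a linear combination of earlier lines. Then
\eqref{eq:cost} gives cost at most $K^6C_t$.

\smallskip
\noindent\textbf{Case 3:} $f_{t+1}=x_jf_i$ with $i\le t$. Then
\[
  -f_{t+1}^2=f_i^2\,(R-x_j^2)+R\,(-f_i^2).
\]
Substitute the proof from Lemma~\ref{lem:bounded} and the proof of $-f_i^2$. As
$\deg f_i\le\Delta-1$, the first term has degree at most $2(\Delta-1)+2k$. The cost
is at most $K^3+KC_t$.

\smallskip
In each case the cost is at most $K^6C_t=C_{t+1}$, which completes the induction.
Now \eqref{eq:cost}, with $t=L$ and $f=q$, gives cost at most $K^{6L+6}\norm q^2$,
and $L\le T$.
\end{proof}

\begin{corollary}\label{cor:eps}
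In the setting of Lemma~\ref{lem:sim}, for every $\eps>0$ the inequality
``$q+\eps\ge0$'' has an \sos\ proof of degree at most $2(\Delta+k-1)$ and cost at
most $2\eps+2^{\poly(T,\beta)}\norm q^2/\eps$.
\end{corollary}

\begin{proof}
Substitute the proof from Lemma~\ref{lem:sim} into
\[
  q+\eps=\frac{(q+2\eps)^2}{4\eps}+\frac1{4\eps}\,(-q^2).
\]
The square has degree at most $2\Delta$ and costs at most
$(\norm q+2\eps)^2/(4\eps)\le2\eps+\norm q^2/(2\eps)$.
\end{proof}

Theorem~\ref{th:sim} follows by applying Corollary~\ref{cor:eps} to $q$ and $-q$,
since a line has norm at most $T2^T$.

\subsection{\PC\ criterion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r=\sum_is_i^2+\sum_jh_jp_j$ be the given proof. Then $\deg s_i\le d$,
$\deg r\le2d$, and $\sum_is_i(a)^2=r(a)$ for all $a\in S$.

Consider the evaluation matrix $(a^\alpha)$, with rows $a\in S$ and columns
$|\alpha|\le d$. Its rank is at most $N$, and its entries have numerators and
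denominators at most $2^{d\beta}$ in absolute value. By Lemma~\ref{lem:cramer},
each $s_i$ agrees on $S$ with a polynomial $\tilde s_i$ of degree at most $d$ such
that
\[
  \norm{\tilde s_i}^2\le2^{\poly(n^d)}\sum_{a\in S}s_i(a)^2 .
\]
(If $S=\emptyset$, take $\tilde s_i=0$.) We sum over $i$, and use $|S|\le k^n$ and
$r(a)\le2^{2d\beta}\norm r$, to get
\[
  \sum_i\norm{\tilde s_i}^2\le2^{\poly(n^d)}\sum_{a\in S}r(a)\le2^{\poly(n^d)} .
\]
Hence $q=r-\sum_i\tilde s_i^{\,2}$ belongs to $\I_{2d}(S)$ and satisfies
$\norm q\le2^{\poly(n^d)}$.

By~\eqref{eq:span}, the space $\I_{2d}(S)$ has a basis of at most $N$ products
$x^\alpha g$ with $g\in\cG_{2d}$. Each is derived by appending at most $2d$
multiplications to the derivation of $g$. Concatenating these derivations gives one
of degree $\Delta=O(d)$ and size $\poly(n^d)$ that has $q$ in the span of its
lines.

By Corollary~\ref{cor:eps}, ``$q+\eps\ge0$'' has a proof of degree $O(d)$ and cost
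at most $2\eps+2^{\poly(n^d)}/\eps$. Adding $\sum_i\tilde s_i^{\,2}$ to it proves
``$r+\eps\ge0$'' in degree $O(d)$, at cost at most
$2^{\poly(n^d)}(\eps+\frac1\eps)$.
\end{proof}

\begin{remark}[Refutations]
If $S=\emptyset$, then $\cG_{2d}$ contains a nonzero constant.
Lemma~\ref{lem:sim} with $q=1$ then gives an exact refutation of degree $O(d)$ and
cost at most $2^{\poly(n^d)}$.
\end{remark}

\begin{remark}[Number of squares]
The cost bounds the trace of the Gram matrix of $\sum_is_i^2$, and hence all its
entries. Factoring that matrix again reduces the number of squares to $n^{O(d)}$,
with coefficients at most the square root of the trace.
\end{remark}

\section{Conclusions and research directions}\label{sec:concl}

We have derived the \PC\ criterion from Cramer's rule and a few polynomial
identities. The proof uses less than the theorem assumes. The Gr\"obner basis
serves only to place $\I_{2d}(S)$ in the span of one short derivation. The given
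\sos\ proof serves only to show that $r$, of degree at most $2d$, agrees on $S$
with a sum of squares of polynomials of degree at most $d$.

We have not revisited the $\sos_\eps$ criterion of~\cite{BMV}, which also has uses
beyond finite domains, nor the verification of the \PC\ hypothesis for particular
constraint languages in~\cite{BMV,BM}. Within the criterion itself, the error
$\eps$ now enters only through the identity in Corollary~\ref{cor:eps}. It would be
interesting to know for which feasible systems it can be removed while keeping
degree $O(d)$ and small coefficients.

\end{document}
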